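\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\data}{\mathsf{data}}

\begin{document}

\title[Fractional porous medium and fast diffusion equations]{Analyticity in time and optimal boundary regularity for fractional porous medium and fast diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded nonnegative solutions of $\partial_tu+\mathcal L_Au^m=0$ with zero exterior data, where $\mathcal L_A$ is an $s$-fractional Laplacian type operator and $m>0$, $m\ne1$. For an arbitrary bounded open set and a merely measurable kernel coefficient, we prove that the quotient of $u^m$ by the torsion function is real analytic in time, with values in $L^\infty$, as long as $u$ does not vanish. We deduce the optimal regularity of $u^m/d^s$ in smooth domains and, in the subcritical fast diffusion range, convergence in relative error to an extinction profile. The proof rests on an excess decay estimate for this quotient.
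\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with nonnegative solutions of the nonlinear diffusion problem
\begin{equation}\label{eq.main}
\left\{
\begin{alignedat}{3}
\partial_tu+\mathcal L_Au^m&=0&&\qquad\text{in }\Omega\times(0,\infty),\\
u&=0&&\qquad\text{in }(\R^n\setminus\Omega)\times(0,\infty),\\
u(\cdot,0)&=u_0&&\qquad\text{in }\Omega,
\end{alignedat}\right.
\end{equation}
where $n\ge2$, $\Omega\subset\R^n$ is a bounded open set, $m\in(0,\infty)\setminus\{1\}$, and
\[
\mathcal L_Av(x)=\mathrm{P.V.}\int_{\R^n}\frac{v(x)-v(y)}{|x-y|^{n+2s}}A(x,y)\,dy,\qquad s\in(0,1).
\]
The kernel coefficient $A$ is measurable and symmetric, and $\Lambda^{-1}\le A\le\Lambda$. For constant $A$, this is the fractional porous medium equation if $m>1$ and the fractional fast diffusion equation if $m<1$.

We first recall the picture for the local equation $\partial_tu=\Delta u^m$ in a smooth domain. When $m<1$, solutions vanish in finite time. Berryman and Holland \cite{BH} described this extinction under the assumption that solutions are regular up to the boundary. In the Sobolev subcritical range, $u^m$ is comparable to the distance $d$ to the boundary \cite{DKV}, an estimate known as the global Harnack principle. The rescaled solution converges to a profile \cite{FS}, and it does so in relative error \cite{BGV,BF}. The regularity assumed in \cite{BH} was established by Jin and Xiong \cite{JX}, who proved smoothness in time up to the boundary and found the optimal regularity in space. The case $m>1$ was settled by Jin, Ros-Oton and Xiong \cite{JRX}, for times after which the solution has become positive.

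Less is known about the nonlocal problem. For $m>1$ and the fractional Laplacian in a $C^{1,1}$ domain, Bonforte, Figalli and Ros-Oton \cite{BFR} proved that $u^m$ is comparable to $d^s$ at every positive time. They also showed that $u$ is H\"older continuous up to the boundary, with the sharp exponent $s/m$ in space. In the interior they obtained $C^\infty$ regularity in space, but only $C^{1,\alpha}$ regularity in time. See also \cite{BV,BFV}. Higher regularity in time was left open. Unlike in the local case, it is not an interior question, since the operator transmits the time behavior of $u$ near $\partial\Omega$ to every point of $\Omega$. For $m<1$, smoothing effects, upper boundary estimates and extinction rates are given in \cite{BII}, and convergence to profiles in the energy norm is studied in \cite{AS}.

For linear elliptic equations, on the other hand, the quotient $v/d^s$ is well understood; see \cite{RS,Gru,AR} for the fractional Laplacian and \cite{RW,GR} for the boundary behavior with general translation invariant kernels. Kim and Weidner \cite{KW} treated H\"older continuous coefficients by means of an excess functional for the quotient of the solution by a barrier. Byun, Kim and Kumar \cite{BKK} combined this functional with freezing of coefficients to obtain Calder\'on--Zygmund and pointwise estimates under VMO, Dini and H\"older conditions on $A$.

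We are not aware of any result giving smoothness in time for \eqref{eq.main}, or regularity of $u^m/d^s$ up to the boundary, even for the fractional Laplacian in a ball. We settle both questions by carrying the scheme of \cite{BKK} over to the time variable. Let $\phi$ be the torsion function of $\Omega$. We prove the following.
\begin{enumerate}
\item For every $\Omega$, $A$ and $m$, the map $t\mapsto u^m/\phi\in L^\infty(\Omega)$ is real analytic until $u$ vanishes.
\item If $\frac{n-2s}{n+2s}<m<1$, then the rescaled solution converges in relative error at the extinction time.
\item If $A$ is constant and $\Omega$ is smooth, then $u^m/d^s$ has $s+s/m$ derivatives in $\overline\Omega$, and in general no more.
\end{enumerate}

To state the results, we let $X$ be the closure of $C_c^\infty(\Omega)$ in $W^{s,2}(\R^n)$ and set
\[
\cE(f,g)=\frac12\int_{\R^n}\int_{\R^n}\frac{(f(x)-f(y))(g(x)-g(y))}{|x-y|^{n+2s}}A(x,y)\,dx\,dy .
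\]
For $f\in X$, the equation $\mathcal L_Af=F$ means that $\cE(f,\psi)=\int_\Omega F\psi\,dx$ for all $\psi\in X$. The torsion function is the solution $\phi\in X$ of $\mathcal L_A\phi=1$.

\begin{definition}
Let $0\le u_0\in L^\infty(\Omega)$. A bounded nonnegative function $u\in C([0,\infty);L^1(\Omega))$ is a weak solution to \eqref{eq.main} if $u(0)=u_0$, $u^m\in L^2_{\rm loc}([0,\infty);X)$, and
\begin{equation}\label{eq.weak}
\mathcal L_A\int_{t_1}^{t_2}u^m(t)\,dt=u(t_1)-u(t_2)\qquad\text{for all }0\le t_1<t_2 .
\end{equation}
\end{definition}

\begin{remark}
We use the following standard facts, valid for any generator of a symmetric sub-Markovian semigroup such as $\mathcal L_A$; see \cite{Bre,CP}. The weak solution exists, is unique and depends monotonically on $u_0$. Its $L^1$ and $L^\infty$ norms are nonincreasing in time. Comparing $u$ with the solution $\lambda^{1/(m-1)}u(\lambda t)$ gives the B\'enilan--Crandall property \cite{BC}:
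\begin{equation}\label{eq.BC}
t\mapsto t^{\frac1{m-1}}u(t)\quad\text{is nondecreasing if $m>1$, and nonincreasing if $m<1$.}
\end{equation}
We always assume $u_0\not\equiv0$ and write $T=\sup\{t:u(t)\not\equiv0\}$. By \eqref{eq.BC}, $T=\infty$ if $m>1$.
\end{remark}

Our main result requires no regularity of $\Omega$ or $A$.

\begin{theorem}\label{thm.main}
Let $u$ be a weak solution to \eqref{eq.main}. Then $t\mapsto u^m(t)/\phi$ is real analytic from $(0,T)$ to $L^\infty(\Omega)$. For every compact interval $I\subset(0,T)$ there is a constant $c$ such that
\begin{equation}\label{est.main}
c^{-1}\phi\le u^m\le c\,\phi\quad\text{and}\quad|\partial_t^ju|\le c^jj!\,u\qquad\text{in }\Omega\times I,\text{ for all }j\ge1 .
\end{equation}
If $m>1$ and $t_0>0$, then there is a constant $c$ such that, for all $t\ge t_0$ and $j\ge1$,
\begin{equation}\label{est.pme}
c^{-1}\phi\le t^{\frac m{m-1}}u^m\le c\,\phi\quad\text{and}\quad|\partial_t^ju|\le c^jj!\,t^{-j}u .
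\end{equation}
\end{theorem}

\begin{remark}
The case $j=1$ is a two-sided version of \eqref{eq.BC}. Theorem \ref{thm.main} also gives backward uniqueness: two weak solutions which agree and are nonzero at some time have the same initial datum. The theorem fails for the local porous medium equation, whose solutions may have free boundaries.
\end{remark}

We next describe the extinction.

\begin{theorem}\label{thm.ext}
Let $\frac{n-2s}{n+2s}<m<1$ and let $u$ be a weak solution to \eqref{eq.main}. Then $T<\infty$, and there is a constant $c$ such that, for all $t\in[T/2,T)$ and $j\ge1$,
\begin{equation}\label{est.fde}
c^{-1}\phi\le(T-t)^{-\frac m{1-m}}u^m\le c\,\phi\quad\text{and}\quad|\partial_t^ju|\le c^jj!\,(T-t)^{-j}u .
\end{equation}
Moreover, there are $\gamma>0$ and a bounded positive solution $S\in X$ of $\mathcal L_AS=\frac1{1-m}S^{1/m}$ such that
\begin{equation}\label{est.rate}
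\Big\|\frac{u^m(t)}{(T-t)^{m/(1-m)}S}-1\Big\|_{L^\infty(\Omega)}\le c\,|\log(T-t)|^{-\gamma}\qquad\text{for $t$ close to $T$.}
\end{equation}
If the equation for $S$, linearized at $S$, has no nonzero solution in $X$, then the right-hand side can be replaced by $c(T-t)^\gamma$.
\end{theorem}

We finally turn to regularity in space. Here $d$ is the distance to $\partial\Omega$. In a smooth domain we modify it away from $\partial\Omega$ so that it is smooth and positive in $\Omega$.

\begin{theorem}\label{thm.bdry}
Let $u$ be a weak solution to \eqref{eq.main}, let $\Omega$ be a $C^{1,\alpha}$ domain with $\alpha\in(0,s)$, and let $B\supset\overline\Omega$ be an open ball.
\begin{enumerate}
\item[(a)] If $A$ is Dini continuous in $B\times B$, then $u^m$ is real analytic from $(0,T)$ to $C^s(\R^n)$.
\item[(b)] If $A\in C^\alpha(B\times B)$, then $u^m/d^s$ is real analytic from $(0,T)$ to $C^\beta(\overline\Omega)$ for every $\beta<\alpha$.
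\item[(c)] If $A$ is constant and $\partial\Omega\in C^\infty$, then $u^m/d^s\in C^\infty((0,T);C^\beta(\overline\Omega))$ for every $\beta<s+s/m$. One can take $\beta=s+s/m$ if none of $s/m$, $s+s/m$, $2s+s/m$ is an integer. If $s/m$ is an integer, then $u^m/d^s\in C^\infty(\overline\Omega\times(0,T))$.
\end{enumerate}
\end{theorem}

\begin{remark}
The exponent $s+s/m$ cannot be improved when $s/m$ is not an integer; see Appendix \ref{app}. We do not claim that the rates in Theorem \ref{thm.ext} are sharp. For $m\le\frac{n-2s}{n+2s}$, Theorems \ref{thm.main} and \ref{thm.bdry} apply, but we do not determine how the constants behave as $t\to T$.
\end{remark}

We now outline the proof. From \cite{BKK,KW} we take the idea of dividing by a barrier and proving the decay of an excess for the quotient, with nonlocal tails measured against the barrier. As in \cite{BKK}, we then freeze a coefficient of small oscillation to obtain $L^q$ estimates for large $q$. Here the quotient is $w=u^m/\phi$, and the coefficient is the mobility $u^{m-1}$.

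The central difficulty is to prove that $w$ is continuous in time, uniformly in $\Omega$. No model boundary is available for comparison. We therefore use an excess which is global in space and local in time, and we let each point $x$ choose its own spatial scale $R(x)$ through the tail of $\phi$ at $x$. We then split off the jumps from $x$ which are longer than $R(x)$. The remaining operator is not symmetric, but it still obeys the maximum principle, and the long jumps act as a source which makes the excess decay.

Several tools come from elsewhere. Removing part of a jump kernel goes back to Meyer \cite{Mey}, and the role of long jumps in arbitrary open sets is known from \cite{Kul,BoKK}. Combining \eqref{eq.BC} with the Green operator is the method of \cite{BV}. Analyticity comes from the parameter trick of Angenent \cite{Ang}. The proof of \eqref{est.rate} follows Simon \cite{Sim}, as in \cite{FS}.

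The paper is organized as follows. Section \ref{sec.pre} collects estimates for $\phi$ and for the frozen operators. Section \ref{sec.comp} contains the comparison estimates. Theorems \ref{thm.main} and \ref{thm.ext} are proved in Section \ref{sec.meas}, and Theorem \ref{thm.bdry} in Section \ref{sec.cont}. The appendix deals with sharpness.

\section{Preliminaries}\label{sec.pre}
We write $c$ for constants larger than $1$ which may change from line to line, and we put $\data=(n,s,\Lambda,m,\Omega)$. We abbreviate
\[
p=1/m,\qquad v=u^m,\qquad L=\mathcal L_A,\qquad K(x,y)=\frac{A(x,y)}{|x-y|^{n+2s}},\qquad\cE(g)=\cE(g,g).
\]
Functions on $\Omega$ are extended by zero, and inequalities hold almost everywhere. For a kernel $k$ we write $k[g](x)=\int k(x,y)g(y)\,dy$.

The semigroup $P_t$ generated by $L$ in $\Omega$ is dominated by the one in $\R^n$. By \cite{CK} and scaling, its kernel therefore satisfies
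\begin{equation}\label{eq.heat}
0\le P_t(x,y)\le c\,t\big(t^{1/(2s)}+|x-y|\big)^{-n-2s}\qquad\text{for all }t>0 .
\end{equation}
Hence the Green operator $G=L^{-1}$ has a nonnegative kernel bounded by $c|x-y|^{2s-n}$, and
\begin{equation}\label{eq.green}
G:L^{q_1}(\Omega)\to L^{q_2}(\Omega)\text{ is bounded if }q_1,q_2\in[1,\infty]\text{ and }\tfrac1{q_1}-\tfrac1{q_2}<\tfrac{2s}n .
\end{equation}
In particular, $\phi=G1$ is bounded. For $R>0$ we define the tail of the barrier by
\[
\Gamma_R(x)=1+k_R[\phi](x),\qquad\text{where}\quad k_R(x,y)=\Lambda^{-1}(R+|x-y|)^{-n-2s}\le K(x,y).
\]
It is continuous in $(R,x)$ and nonincreasing in $R$.

\begin{lemma}\label{lem.tail}
There is $c=c(n,s,\Lambda)$ such that, for a.e.\ $x\in\Omega$ and all $R>0$,
\begin{equation}\label{eq.sup}
\phi(x)\le cR^{2s}\Gamma_R(x).
\end{equation}
Moreover, if $x_0\in\R^n$ and $\eta\in C_c^\infty(B_{2R}(x_0))$ satisfies $0\le\eta\le1$ and $|\nabla\eta|\le2/R$, then
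\begin{equation}\label{eq.cut}
\cE(\eta\phi)\le cR^{n+2s}\Gamma_R(x_0)^2 .
\end{equation}
\end{lemma}
\begin{proof}
We have $\phi=P_t\phi+\int_0^tP_{t'}1\,dt'\le P_t\phi+t$. Taking $t=R^{2s}$ and using \eqref{eq.heat} gives \eqref{eq.sup} for rational $R$, and then for all $R$ by continuity. In particular, $\phi\le cR^{2s}\Gamma_R(x_0)$ in $B_{4R}(x_0)$. Next, since $\cE(\phi,\eta^2\phi)=\int\eta^2\phi\,dx$,
\[
\cE(\eta\phi)=\int\eta^2\phi\,dx+\frac12\iint\phi(x)\phi(y)(\eta(x)-\eta(y))^2K(x,y)\,dx\,dy .
\]
By symmetry we may restrict the double integral to $x\in B_{2R}(x_0)$. For such $x$, the integral of $\phi(y)(\eta(x)-\eta(y))^2K(x,y)$ over $B_{4R}(x_0)$ is at most $cR^{-2s}\|\phi\|_{L^\infty(B_{4R}(x_0))}\le c\,\Gamma_R(x_0)$. The integral over the complement is at most $c\,k_R[\phi](x_0)$. As $\Gamma_R\ge1$, \eqref{eq.cut} follows.
\end{proof}

We recall the Picone inequality. Let $\Psi\in X$ be bounded and nonnegative, with $0\le L\Psi\in L^\infty(\Omega)$. We test with $g^2/(\Psi+\delta)$, where $g\in X$ is bounded, and use $(a-b)(\alpha^2/a-\beta^2/b)\le(\alpha-\beta)^2$ for $a,b>0$. Letting $\delta\to0$ and truncating $g$, we get
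\begin{equation}\label{eq.picone}
\int_\Omega g^2\frac{L\Psi}{\Psi}\,dx\le\cE(g)\qquad\text{for all }g\in X .
\end{equation}
The choice $\Psi=\phi$ shows that $\phi>0$ a.e.\ in $\Omega$, and gives the Hardy inequality
\begin{equation}\label{eq.hardy}
\int_\Omega\frac{g^2}\phi\,dx\le\cE(g)\qquad\text{for all }g\in X .
\end{equation}

We close this section with the frozen operators. In space-time norms, the measure is $d\mu\,dt$.

\begin{lemma}\label{lem.frozen}
Let $a$ be measurable with $M^{-1}\phi^{p-1}\le a\le M\phi^{p-1}$, and let $d\mu=a\phi^2dx$. Then
\[
\cA f=\frac{L(\phi f)}{a\phi},\qquad D(\cA)=\{f:\phi f\in X,\ \cA f\in L^2(\mu)\},
\]
is an invertible self-adjoint operator on $L^2(\mu)$, and $e^{-t\cA}$ is sub-Markovian. There are $\gamma_0=\gamma_0(n,s,m)$ and $c=c(\data,M)$ such that
\begin{equation}\label{eq.ultra}
\|e^{-t\cA}\|_{L^q(\mu)\to L^\infty}\le c\,t^{-\gamma_0/q}\qquad\text{for }t>0,\ q\ge1 .
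\end{equation}
Let $J=(t_0,t_1)$ have length at most $1$, and let $\cI F(t)=\int_{t_0}^te^{-(t-t')\cA}F(t')\,dt'$. Then
\begin{equation}\label{eq.maxreg}
\|\cA\cI F\|_{L^q(\Omega\times J)}\le C_q\|F\|_{L^q(\Omega\times J)}\qquad\text{for }1<q<\infty,
\end{equation}
where $C_q\ge1$ depends only on $q$. Finally, for $r=\gamma_0+2$,
\begin{equation}\label{eq.linf}
\sup_{t\in\overline J}\|\cI F(t)\|_{L^\infty(\Omega)}\le c\|F\|_{L^r(\Omega\times J)} .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq.hardy} and the boundedness of $\phi$, the form $f\mapsto\cE(\phi f)$ on $\phi^{-1}X$ is closed, coercive and densely defined in $L^2(\mu)$. Its generator is $\cA$. For $0\le g\in X$ we have
\[
\cE\big(\min\{g,\phi\},(g-\phi)_+\big)=\int_\Omega(g-\phi)_+\,dx-\cE\big((g-\phi)_-,(g-\phi)_+\big)\ge0 .
\]
Thus $\cE(\min\{g_+,\phi\})\le\cE(g)$ for all $g\in X$, which is the Markov property.

Let $2^*=\frac{2n}{n-2s}$ and $2+\varepsilon=2(1-\theta)+2^*\theta$, with $\theta\in(0,1)$ so small that $\varepsilon+\theta\le p$. For $g=\phi f\in X$, H\"older's inequality, \eqref{eq.hardy} and the Sobolev inequality give
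\[
\int|f|^{2+\varepsilon}d\mu\le c\int|g|^{2+\varepsilon}\phi^{\theta-1}dx\le c\Big(\int\frac{g^2}\phi\,dx\Big)^{1-\theta}\Big(\int|g|^{2^*}dx\Big)^\theta\le c\,\cE(\phi f)^{1+\varepsilon/2}.
\]
By Varopoulos' theorem \cite[Theorem 2.4.2]{Dav}, this Sobolev inequality implies \eqref{eq.ultra} with $\gamma_0=(2+\varepsilon)/\varepsilon$. Then \eqref{eq.linf} follows from H\"older's inequality in time, since $\gamma_0<r-1$.

Lamberton's theorem \cite{Lam} states that \eqref{eq.maxreg} holds for every semigroup which is bounded analytic on $L^2$ and contractive on all $L^q$ spaces. This includes all symmetric sub-Markovian semigroups. The constant is uniform over that class, since otherwise a direct sum of such semigroups would violate the theorem.
\end{proof}

\section{Comparison estimates}\label{sec.comp}
The first lemma allows us to remove any part of the kernel. No symmetry of $k$ is assumed.

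\begin{lemma}\label{lem.comp}
Let $k$ be a bounded measurable kernel on $\Omega\times\Omega$ with $0\le k\le K$. Suppose that $\xi\in X$ satisfies $L\xi\in L^\infty(\Omega)$ and
\[
L\xi+k[\xi]\le0\qquad\text{in }\{\xi>0\}.
\]
Then $\xi\le0$.
\end{lemma}
\begin{proof}
Multiplying by $\xi_+$ and integrating, we find
\[
0\ge\cE(\xi_+)+\iint\xi_+(x)\xi_-(y)(K-k)(x,y)\,dx\,dy+\int\xi_+\,k[\xi_+]\,dx\ge\cE(\xi_+).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem.upper}
Let $0<h\le t/2$. Put $t_1=t$ if $m>1$, and $t_1=t-h$ if $m<1$. Then
\[
h\,v(t)\le c(m)\,Gu(t_1)\le c(m)\|u(t_1)\|_{L^\infty(\Omega)}\,\phi .
\]
\end{lemma}
\begin{proof}
By \eqref{eq.BC}, $v(t)\le c\,v(t')$ for $t'\in[t_1,t_1+h]$. By \eqref{eq.weak}, $\int_{t_1}^{t_1+h}v\,dt'\le Gu(t_1)$.
\end{proof}

We call a weak solution \emph{$M$-normalized} if
\[
\|u_0\|_{L^\infty(\Omega)}\le M\quad\text{and}\quad\|u(5)\|_{L^1(\Omega)}\ge M^{-1}.
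\]

\begin{lemma}\label{lem.ghp}
Let $u$ be $M$-normalized. Then there is $c=c(\data,M)$ such that
\begin{equation}\label{eq.ghp}
c^{-1}\phi\le v(t)\le c\,\phi\qquad\text{for }t\in[2,4].
\end{equation}
Moreover, $v\in W^{1,2}_{\rm loc}((2,4);L^2(\phi^{p-1}dx))$, and $Lv=-pv^{p-1}\partial_tv$ for a.e.\ $t\in(2,4)$.
\end{lemma}
\begin{proof}
The upper bound is Lemma \ref{lem.upper} with $h=1$. For the lower bound, let $J=[t-1,t]$ if $m>1$, and $J=[t,t+1]$ if $m<1$. Put $\omega(t')=\sin^2(\pi(t'-t))$ and $\bar v=\int_J\omega v\,dt'$. Then $\bar v\le c\,v(t)$ by \eqref{eq.BC}, and $\int_\Omega\bar v\,dx\ge c^{-1}$ by the normalization. Let $p_0=\min\{p,1/2\}$. Since $|\omega'|\le2\pi\omega^{1/2}$ and $v\le M^m$, Jensen's inequality gives
\[
|L\bar v|=\Big|\int_J\omega'v^p\,dt'\Big|\le c\int_J(\omega v)^{p_0}dt'\le c\,\bar v^{p_0}.
\]
We take the constant kernel $k=\Lambda^{-1}(\operatorname{diam}\Omega)^{-n-2s}$ and $\xi=\varepsilon\phi-\bar v$. In $\{\xi>0\}$ we have
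\[
L\xi+k[\xi]\le c\,\varepsilon+c\,\varepsilon^{p_0}-c^{-1}\le0
\]
if $\varepsilon=\varepsilon(\data,M)$ is small. Lemma \ref{lem.comp} yields $\bar v\ge\varepsilon\phi$, which proves \eqref{eq.ghp}.

Now let $v_h(t)=h^{-1}\int_t^{t+h}v\,dt'$. By \eqref{eq.weak} and \eqref{eq.ghp}, for $2<t<4-h$,
\[
\frac12\frac d{dt}\cE(v_h)=-\int_\Omega\frac{u(t+h)-u(t)}h\,\frac{v(t+h)-v(t)}h\,dx\le-c^{-1}\int_\Omega\phi^{p-1}|\partial_tv_h|^2dx .
\]
Integrating against a cutoff function in time and letting $h\to0$, we obtain the asserted regularity. The equation then follows from \eqref{eq.weak} and the chain rule. Its right-hand side acts on $X$ by \eqref{eq.hardy}.
\end{proof}

\section{The case of measurable coefficients}\label{sec.meas}
\subsection{Normalized problems}
In this subsection $u$ is $M$-normalized, and constants depend only on $\data$ and $M$ unless otherwise indicated. We study $u$ near $t=3$. For $|\sigma|\le1/4$ we set
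\[
t=3e^\sigma,\qquad U(\sigma)=t^{\frac1{m-1}}u(t),\qquad V=U^m,\qquad\kappa=\frac1{m-1}.
\]
By Lemma \ref{lem.ghp}, $V(x,\cdot)$ is absolutely continuous for a.e.\ $x$, and
\begin{equation}\label{eq.UV}
LV=\kappa U-\partial_\sigma U,\qquad c^{-1}\phi\le V\le c\,\phi,\qquad c^{-1}|\partial_\sigma U|\le\phi^{p-1}|\partial_\sigma V|\le c\,|\partial_\sigma U| .
\end{equation}
By \eqref{eq.BC}, $|\partial_\sigma V|=\iota\,\partial_\sigma V$ and $|\partial_\sigma U|=\iota\,\partial_\sigma U$, where $\iota=\operatorname{sign}(m-1)$. For $h\in(0,1/4]$ we define the increment and the excess by
\[
D_h=\int_{-h}^h|\partial_\sigma V|\,d\sigma=|V(h)-V(-h)|,\qquad E(h)=\|D_h/\phi\|_{L^\infty(\Omega)}.
\]
The excess is nondecreasing in $h$, and $E(h)\le c$. We also define the time scale attached to the ball $B_R(x)$,
\[
\tau_R(x)=R^{2sp}\,\Gamma_R(x)^{p-1}.
\]
The next lemma says that, on time intervals much shorter than $\tau_R$, the tail of the solution hardly changes.

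\begin{lemma}\label{lem.slow}
For all $x\in\R^n$, $R>0$ and $h\in(0,1/4]$,
\[
k_R[D_h](x)\le c\Big(\frac h{\tau_R(x)}\Big)^{\frac1{p+1}}\Gamma_R(x).
\]
\end{lemma}
\begin{proof}
Let $\bar V$ and $\bar U$ be the averages of $V$ and $U$ over $(-h,h)$, and let $\Psi=c_1\phi-\iota\bar V$. If $c_1$ is large, then \eqref{eq.UV} gives $\phi\le\Psi\le c\,\phi$ and
\[
L\Psi=c_1-\iota\kappa\bar U+\frac1{2h}\int_{-h}^h|\partial_\sigma U|\,d\sigma\ge\frac{\phi^{p-1}D_h}{c\,h}.
\]
Note that $L\Psi$ is bounded. Let $\rho\ge R$, and let $\eta$ be as in Lemma \ref{lem.tail} for the ball $B_{2\rho}(x)$, with $\eta=1$ on $B_\rho(x)$. We apply \eqref{eq.picone} with $g=\eta\phi$. Using $D_h\le c\,\phi$, \eqref{eq.cut} and $\Gamma_\rho\le\Gamma_R$, we get
\[
\int_{B_\rho(x)}D_h^{p+1}dy\le c\int_{B_\rho(x)}\phi^pD_h\,dy\le c\,h\,\cE(\eta\phi)\le c\,h\,\rho^{n+2s}\,\Gamma_R(x)^2 .
\]
We now use H\"older's inequality and sum over $\rho=2^iR$, $i\ge0$:
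\[
k_R[D_h](x)\le c\sum_\rho\rho^{-2s}\big(h\rho^{2s}\Gamma_R(x)^2\big)^{\frac1{p+1}}\le c\big(hR^{-2sp}\Gamma_R(x)^2\big)^{\frac1{p+1}}.
\]
This is the claim, because $R^{-2sp}\Gamma_R^2=\Gamma_R^{p+1}/\tau_R$.
\end{proof}

We can now prove the decay of the excess.

\begin{lemma}\label{lem.decay}
For every $\varepsilon\in(0,1)$ there are $h_0,\nu\in(0,1/4)$, depending only on $\data$, $M$ and $\varepsilon$, such that
\[
E(h/2)\le(1-\nu)E(h)\qquad\text{whenever }h\le h_0\text{ and }E(h)\ge\varepsilon .
\]
Consequently $E(h)\to0$ as $h\to0$, at a rate which depends only on $\data$ and $M$.
\end{lemma}
\begin{proof}
We write $E=E(h)$ and $D=D_h$.

\emph{Step 1: choice of the scale.} Choose $\theta\in(0,1)$ such that $c\,\theta^{1/(p+1)}\le\varepsilon/4$, where $c$ is the constant in Lemma \ref{lem.slow}. Since $1\le\Gamma_R\le1+cR^{-2s}$, we have $\tau_R(x)\to0$ as $R\to0$ and $\tau_R(x)\to\infty$ as $R\to\infty$, uniformly in $x$. Let $R(x)$ be the smallest $R$ with $\tau_R(x)=h/\theta$. This function is lower semicontinuous and bounded away from zero. We put
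\[
k(x,y)=k_{R(x)}(x,y),\qquad\Gamma(x)=\Gamma_{R(x)}(x).
\]
The kernel $k$ is admissible in Lemma \ref{lem.comp}. By the definition of $\Gamma$, Lemma \ref{lem.slow} and \eqref{eq.sup},
\begin{equation}\label{eq.three}
L\phi+k[\phi]=\Gamma,\qquad k[D]\le\frac E4\,\Gamma,\qquad\phi^p\le c\,R(x)^{2sp}\Gamma^p=c\,\frac h\theta\,\Gamma .
\end{equation}

\emph{Step 2: a weighted increment.} Let $N\ge1$. We define $\omega(\sigma)=1-e^{-N(\sigma+h)/h}$ on $[-h,h/2]$, and let $\omega$ decrease linearly to zero on $[h/2,h]$. Then
\[
\omega(\pm h)=0,\qquad0\le\omega\le1,\qquad\omega'\le\frac Nh(1-\omega),\qquad\omega\ge1-e^{-N/2}\ \text{ on }[-h/2,h/2].
\]
Consider
\[
z=\int_{-h}^h\omega\,|\partial_\sigma V|\,d\sigma=-\iota\int_{-h}^h\omega'V\,d\sigma\in X .
\]
We have $0\le z\le D\le E\phi$. By \eqref{eq.UV} and an integration by parts, $Lz$ is bounded and
\begin{equation}\label{eq.Lz}
Lz=\int_{-h}^h(\kappa\omega+\omega')|\partial_\sigma U|\,d\sigma\le c\,E\phi^p+c\,\frac Nh\,\phi^{p-1}(D-z).
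\end{equation}

\emph{Step 3: comparison.} Let $\nu\in(0,1/8)$ and $\xi=z-(1-2\nu)E\phi$. In $\{\xi>0\}$ we have $D-z\le E\phi-z\le2\nu E\phi$. Hence \eqref{eq.Lz} and \eqref{eq.three} give, in that set,
\[
L\xi+k[\xi]=Lz+k[z]-(1-2\nu)E\,\Gamma\le\Big(c_2\,\frac{h+N\nu}\theta+\frac14-\frac34\Big)E\,\Gamma,
\]
where $c_2=c_2(\data,M)\ge1$. We take $h_0=\theta/(16c_2)$ and $\nu=\theta/(16c_2N)$. Then the right-hand side is negative, and Lemma \ref{lem.comp} yields $z\le(1-2\nu)E\phi$. Therefore
\[
(1-e^{-N/2})E(h/2)\le(1-2\nu)E(h).
\]
We finally fix $N$ so large that $e^{-N/2}\le\theta/(16c_2N)=\nu$. Since $(1-2\nu)/(1-\nu)\le1-\nu$, the decay estimate follows. Iterating it and using $E\le c$ gives the last assertion.
\end{proof}

We return to the variable $t$ and freeze the coefficient at $t=3$. Let $w=v/\phi$ and $w_*=w(3)$. Let $\cA$, $\mu$ and $r$ be given by Lemma \ref{lem.frozen} with $a=p\,v(3)^{p-1}$. By Lemma \ref{lem.ghp}, the functions $\partial_tw$ and $\cA w$ belong to $L^2_{\rm loc}((2,4);L^2(\mu))$, and
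\begin{equation}\label{eq.w}
\partial_tw+b(w)\cA w=0,\qquad\text{where }b(\zeta)=(\zeta/w_*)^{1-p}.
\end{equation}
By Lemma \ref{lem.decay}, there is $h=h(\data,M)\in(0,1/2)$ such that
\begin{equation}\label{eq.small}
|w/w_*-1|\le\frac14\quad\text{and}\quad|b(w)-1|\le\frac1{4\max\{C_2,C_r,C_{2r}\}}\qquad\text{in }\Omega\times[3-h,3+h].
\end{equation}
This small oscillation gives a Calder\'on--Zygmund estimate.

\begin{lemma}\label{lem.cz}
We have $\|\cA w\|_{L^{2r}(\Omega\times(3-h/2,3+h))}\le c$.
\end{lemma}
\begin{proof}
Let $J=(3-h,3+h)$. Choose $\chi=\chi(t)$ with $\chi(3-h)=0$, $\chi=1$ for $t\ge3-h/2$, and $|\chi'|\le4/h$. Put $y=\chi w$ and $F=\partial_ty+\cA y\in L^2(\Omega\times J)$. Then $y=\cI F$, and \eqref{eq.w} becomes
\[
F=(1-b(w))\cA\cI F+\chi'w .
\]
By \eqref{eq.maxreg} and \eqref{eq.small}, the operator $F\mapsto(1-b(w))\cA\cI F$ has norm at most $1/4$ both on $L^2$ and on $L^{2r}$. So $F$ is given by a Neumann series which converges in $L^{2r}$, and $\|F\|_{L^{2r}}\le c$. One more application of \eqref{eq.maxreg} completes the proof.
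\end{proof}

\begin{lemma}\label{lem.analytic}
There is $\rho_0=\rho_0(\data,M)>0$ such that $w$ extends to a holomorphic map from $\{t\in\mathbb C:|t-3|<\rho_0\}$ to $L^\infty(\Omega;\mathbb C)$ with $|w/w_*-1|\le1/2$. In particular,
\[
|\partial_t^ju(3)|\le c^jj!\,u(3)\qquad\text{for all }j\ge1 .
\]
\end{lemma}
\begin{proof}
Let $\varrho\in(0,1/2)$ and $\ell\in(0,h/2)$ be small, and let $J=(3-\ell,3)$. We write $\|\cdot\|$ for the norm of the complex space $L^r(\Omega\times J)$. By Lemma \ref{lem.cz} and H\"older's inequality,
\[
\varepsilon_\ell:=\|\cA w\|_{L^r(\Omega\times(3-\ell,3+\ell))}\le c\,\ell^{1/(2r)}.
\]
For $\lambda\in\mathbb C$ with $|\lambda|<\varrho$, and for $\|F\|\le\varrho$, we define
\[
B_\lambda(F)=(1+\lambda)\,b(w+\cI F),\qquad\Phi_\lambda(F)=(1-B_\lambda(F))\,\cA\cI F+(b(w)-B_\lambda(F))\,\cA w .
\]
By \eqref{eq.linf} and \eqref{eq.small}, $|(w+\cI F)/w_*-1|\le1/2$ if $\varrho$ is small. So these maps are well defined and holomorphic in $(\lambda,F)$, and
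\[
\|B_\lambda(F)-b(w)\|_{L^\infty}\le c\varrho,\qquad\|B_\lambda(F)-B_\lambda(\tilde F)\|_{L^\infty}\le c\|F-\tilde F\| .
\]
Together with \eqref{eq.maxreg} and \eqref{eq.small}, this gives
\[
\|\Phi_\lambda(F)\|\le\big(\tfrac14+c\varrho+c\varepsilon_\ell\big)\varrho,\qquad\|\Phi_\lambda(F)-\Phi_\lambda(\tilde F)\|\le\big(\tfrac14+c\varrho+c\varepsilon_\ell\big)\|F-\tilde F\| .
\]
We fix $\varrho$, and then $\ell$, so that $\frac14+c\varrho+c\varepsilon_\ell\le\frac12$. Then $\Phi_\lambda$ has a unique fixed point $F_\lambda$ in the ball $\|F\|\le\varrho$. It is holomorphic in $\lambda$, being the uniform limit of the iterates $\Phi_\lambda^i(0)$.

Now let $\lambda$ be real, and put $w_\lambda(t)=w(t+\lambda(t-3+\ell))$. By \eqref{eq.w},
\[
\partial_tw_\lambda+(1+\lambda)b(w_\lambda)\cA w_\lambda=0\qquad\text{in }J .
\]
The function $y=w_\lambda-w$ vanishes at $t=3-\ell$, so $y=\cI F$ with $F=\partial_ty+\cA y$. The equations for $w_\lambda$ and $w$ show that $\|F\|\le c\,\varepsilon_\ell$, which is at most $\varrho$ after decreasing $\ell$. They also show that $F=\Phi_\lambda(F)$. Hence $F=F_\lambda$, and evaluating at $t=3$ gives
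\[
w(3+\lambda\ell)=w_*+(\cI F_\lambda)(3).
\]
By \eqref{eq.linf}, the right-hand side is the required extension, with $\rho_0=\varrho\ell$. The last assertion follows from Cauchy's estimates for $u(t)/u(3)=(w(t)/w_*)^p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}
For $t_*>0$ and $0<\ell\le t_*/3$, the function
\begin{equation}\label{eq.scale}
\tilde u(t)=\ell^{\frac1{m-1}}u(t_*+\ell(t-3))
\end{equation}
is again a weak solution. Given $I$, we fix $\ell$ with $3\ell\le\min I$ and $\max I+2\ell<T$. Then $\tilde u$ is $M$-normalized, with one constant $M$ for all $t_*\in I$. Lemmas \ref{lem.ghp} and \ref{lem.analytic} give the analyticity and \eqref{est.main}.

Let $m>1$. Lemma \ref{lem.upper} with $h=t/2$ gives $t\|u(t)\|_{L^\infty}^m\le c\|u(t)\|_{L^\infty}$, that is, $\|u(t)\|_{L^\infty}\le c\,t^{-1/(m-1)}$. By \eqref{eq.BC}, $t^{1/(m-1)}\|u(t)\|_{L^1}$ is bounded below for $t\ge t_0$. So the choice $\ell=t_*/6$ makes $\tilde u$ $M$-normalized, with $M$ independent of $t_*\ge t_0$. This proves \eqref{est.pme}. \qed

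\subsection{Proof of Theorem \ref{thm.ext}}
Here $1<p<\frac{n+2s}{n-2s}$. By Theorem \ref{thm.main}, $v=-G\partial_tu$ is smooth from $(0,T)$ to $X$. This justifies the differentiations below. Constants may now depend on $u$.

\emph{Step 1: proof of \eqref{est.fde}.} We begin with the argument of \cite{BH}. Let $Q=\int_\Omega v^{p+1}dx$. Then
\[
Q'=-\frac{p+1}p\,\cE(v),\qquad\cE(v)'=-2p\int_\Omega v^{p-1}|\partial_tv|^2dx,\qquad\cE(v)^2\le p^2Q\int_\Omega v^{p-1}|\partial_tv|^2dx,
\]
where the last inequality is the Cauchy--Schwarz inequality. Hence $\cE(v)Q^{-2/(p+1)}$ is nonincreasing. It is bounded below by the Sobolev inequality. Since
\[
\big(Q^{\frac{p-1}{p+1}}\big)'=-\frac{p-1}p\,\cE(v)\,Q^{-\frac2{p+1}},
\]
we conclude that $T<\infty$, and that $\|v(t)\|_{L^{p+1}}$ is comparable to $(T-t)^{1/(p-1)}$ on $[T/2,T)$.

Suppose that $\|v(t)\|_{L^q}\le c(T-t)^{1/(p-1)}$ for $t$ near $T$ and some $q\ge p+1$. Lemma \ref{lem.upper} with $h=T-t$ and \eqref{eq.green} give the same bound in $L^{\tilde q}$, whenever $1/\tilde q>p/q-2s/n$. Now
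\[
\frac pq-\frac{2s}n\le\frac1q-\Big(\frac{2s}n-\frac{p-1}{p+1}\Big),
\]
and the bracket is positive. So we reach $\tilde q=\infty$ in finitely many steps. Using also $\|u\|_{L^1}\ge Q/\|v\|_{L^\infty}$, we see that \eqref{eq.scale} with $\ell=(T-t_*)/4$ is $M$-normalized, uniformly for $t_*$ near $T$. Lemmas \ref{lem.ghp} and \ref{lem.analytic}, together with \eqref{est.main}, give \eqref{est.fde}.

\emph{Step 2: compactness.} We now take $a=\phi^{p-1}$ in Lemma \ref{lem.frozen}, and write $\|\cdot\|_q$ for the norm of $L^q(\mu)$. Let $Y=\{f\in D(\cA):\cA f\in L^\infty\}$, with the norm $\|\cA f\|_\infty$. From $f=e^{-t\cA}f+\int_0^te^{-t'\cA}\cA f\,dt'$ and \eqref{eq.ultra}, optimizing in $t$, we get
\begin{equation}\label{eq.interp}
\|f\|_\infty\le c\,\|f\|_2^{\vartheta}\,\|\cA f\|_\infty^{1-\vartheta},\qquad\vartheta=\frac2{2+\gamma_0}.
\end{equation}
Since $\mu$ is finite, \eqref{eq.ultra} also shows that $\cA^{-1}$ is compact on $L^2(\mu)$. By \eqref{eq.interp}, $Y$ embeds compactly in $L^\infty$.

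Let $\sigma=-\log(T-t)$, $W=(T-t)^{-1/(p-1)}v/\phi$ and $\kappa_0=\frac1{1-m}$. Then
\[
pW^{p-1}\partial_\sigma W=-\cM(W),\qquad\text{where }\cM(W)=\cA W-\kappa_0W^p .
\]
By \eqref{est.fde}, $c^{-1}\le W\le c$ and $|\partial_\sigma W|\le c$, so $W$ is bounded in $Y$. The map $\cM$ is the $L^2(\mu)$ gradient of
\[
\mathcal J(W)=\int\Big(\frac12W\cA W-\frac{\kappa_0}{p+1}W^{p+1}\Big)d\mu .
\]
Thus $-\frac d{d\sigma}\mathcal J(W)$, $\|\partial_\sigma W\|_2^2$ and $\|\cM(W)\|_2^2$ are all comparable. As $\mathcal J(W)$ is bounded, there are $\sigma_i\to\infty$ and $Z\in Y$ such that $\cM(W(\sigma_i))\to0$ in $L^2(\mu)$ and $W(\sigma_i)\to Z$ in $L^\infty$. Then $Z\ge c^{-1}$, $\cM(Z)=0$, and $H(\sigma)=\mathcal J(W(\sigma))-\mathcal J(Z)$ decreases to zero. We set $S=\phi Z$.

\emph{Step 3: a gradient inequality.} We claim that there are $\varepsilon_0>0$ and $\theta\in(0,1/2]$ such that
\begin{equation}\label{eq.LS}
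H(\sigma)^{1-\theta}\le c\,\|\cM(W(\sigma))\|_2\qquad\text{whenever }\|W(\sigma)-Z\|_\infty\le\varepsilon_0 .
\end{equation}
Let $\mathcal B=\cA-\kappa_0pZ^{p-1}$. Its kernel $\mathcal N$ is finite dimensional. It is contained in $Y$ by \eqref{eq.ultra}, since $|f|\le e^ce^{-\cA}|f|$ for $f\in\mathcal N$. Let $\Pi$ be the orthogonal projection onto $\mathcal N$. The operator $\mathcal B+\Pi$ is an injective compact perturbation of $\cA$. So it is invertible both from $D(\cA)$ to $L^2(\mu)$ and from $Y$ to $L^\infty$. The map $\cM:Y\to L^\infty$ is analytic near $Z$, because $Z\ge c^{-1}$. By the analytic inverse function theorem, for small $\xi\in\mathcal N$ there is $f_\xi\in Y$, analytic in $\xi$, with
\[
f_0=0,\qquad\cM(Z+f_\xi)+\Pi f_\xi=\xi .
\]
Take $\xi=\Pi(W-Z)$ and $g=W-Z-f_\xi$. Then $\cM(Z+f_\xi)=\Pi g$, and hence
\[
\cM(W)=\cM(W)-\cM(Z+f_\xi)+\Pi g=(\mathcal B+\Pi)g+e\,g,
\]
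where $\|e\|_\infty\to0$ as $\varepsilon_0\to0$. For small $\varepsilon_0$ we obtain $\|g\|_2+\|\cA g\|_2\le c\|\cM(W)\|_2$. Consequently, the analytic function $j(\xi)=\mathcal J(Z+f_\xi)$ satisfies
\[
|\nabla j(\xi)|\le c\|\cM(W)\|_2,\qquad|\mathcal J(W)-j(\xi)|\le c\|\cM(W)\|_2^2 .
\]
The finite dimensional \L ojasiewicz inequality $|j(\xi)-j(0)|^{1-\theta}\le c|\nabla j(\xi)|$ and the boundedness of $\|\cM(W)\|_2$ now give \eqref{eq.LS}. If $\mathcal N=\{0\}$, we can take $\theta=1/2$.

\emph{Step 4: convergence.} If $H$ vanishes at some time, then $W=Z$ from that time on. Otherwise, as long as $\|W-Z\|_\infty\le\varepsilon_0$, \eqref{eq.LS} gives
\[
\|\partial_\sigma W\|_2\le-c\,(H^\theta)'\quad\text{and}\quad H'\le-c^{-1}H^{2-2\theta}.
\]
Starting from $\sigma_i$, the first inequality gives $\|W(\sigma)-Z\|_2\le\|W(\sigma_i)-Z\|_2+cH(\sigma_i)^\theta$. By \eqref{eq.interp} and continuity, if $i$ is large, then $W$ never leaves the $\varepsilon_0$-neighborhood of $Z$ after time $\sigma_i$. Integrating the first inequality up to infinity, we get $\|W(\sigma)-Z\|_2\le cH(\sigma)^\theta$. By the second inequality, $H$ decays at least like a negative power of $\sigma$, and exponentially if $\theta=1/2$. Using \eqref{eq.interp} once more, we obtain \eqref{est.rate} and the last assertion of the theorem. \qed

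\section{The case of continuous coefficients}\label{sec.cont}
Theorem \ref{thm.main} reduces regularity in space to the elliptic theory. We use the following estimates.
\begin{enumerate}
\item[(E1)] Let $\Omega$ be $C^{1,\alpha}$ with $\alpha\in(0,s)$. If $A$ is Dini continuous in $B\times B$, then $\|Gf\|_{C^s(\R^n)}\le c\|f\|_{L^\infty(\Omega)}$. If $A\in C^\alpha(B\times B)$, then $\|Gf/d^s\|_{C^\beta(\overline\Omega)}\le c\|f\|_{L^\infty(\Omega)}$ for every $\beta<\alpha$. These follow by covering from the main results of \cite{BKK}; see also \cite{KW}.
\item[(E2)] Let $A$ be constant and $\Omega$ be smooth. If $\beta>0$ and none of $\beta$, $\beta+s$, $\beta+2s$ is an integer, then $\|Gf/d^s\|_{C^{\beta+s}(\overline\Omega)}\le c\|f\|_{C^\beta(\overline\Omega)}$ \cite{Gru,AR}. Moreover, $L(d^sP)\in C^\infty(\overline\Omega)$ for every $P\in C^\infty(\overline\Omega)$ \cite{Gru}.
\end{enumerate}

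\begin{proof}[Proof of Theorem \ref{thm.bdry}]
By Theorem \ref{thm.main}, $\partial_tu$ is real analytic with values in $L^\infty(\Omega)$. Since $v=-G\partial_tu$, parts (a) and (b) follow from (E1).

For (c), let $g=v/d^s$. Comparison with the explicit torsion functions of interior tangent balls gives $\phi\ge d^s/c$. So, by \eqref{est.main}, $g$ is bounded away from zero, locally uniformly in time. Suppose that $g\in C^\infty((0,T);C^\beta(\overline\Omega))$, as is the case for small $\beta>0$ by (b). Then
\[
\partial_tu=d^{sp}\,\partial_t(g^p)\in C^\infty\big((0,T);C^{\min\{\beta,sp\}}(\overline\Omega)\big).
\]
By (E2), $g$ is smooth in time with values in $C^{\beta'}(\overline\Omega)$, for every $\beta'<\min\{\beta,sp\}+s$. After finitely many steps we have $\beta>sp$. One more step gives every exponent below $s+sp$, and $s+sp$ itself when $sp$, $s+sp$ and $2s+sp$ are not integers. If $sp$ is an integer, then $d^{sp}$ is smooth in $\overline\Omega$, so $\min\{\beta,sp\}$ can be replaced by $\beta$ and the iteration does not stop.
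\end{proof}

\appendix
\section{A sharpness result}\label{app}
Let $L=(-\Delta)^s$, let $\Omega$ be smooth, and assume that $sp=s/m$ is not an integer. Let $g=u^m/d^s$. We show that
\begin{equation}\label{eq.sharp}
\partial_tg(x_0,t)\ne0\text{ for some }x_0\in\partial\Omega\quad\Longrightarrow\quad g(\cdot,t)\notin C^\beta(\overline\Omega)\text{ for all }\beta>s+sp .
\end{equation}
If $m>\frac{n-2s}{n+2s}$, then $g(x_0,\cdot)$ is analytic and positive, and it tends to zero as $t\to T$ by \eqref{est.pme} and \eqref{est.fde}. In that range, \eqref{eq.sharp} therefore applies to every solution, at all times outside a discrete set.

Suppose that \eqref{eq.sharp} fails. We may assume that $x_0=0$, that the inner normal there is $e_n$, and that $\beta$ is not an integer. Let $P$ be the Taylor polynomial of $g(\cdot,t)$ at $0$ of degree less than $\beta$. Then $\psi=v(t)-d^sP$, extended by zero, satisfies $|\psi(x)|\le c|x|^{s+\beta}$.

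Fix an integer $N>\beta$. Since $x_n^{sp}$ is not a polynomial, there is $\eta\in C_c^\infty(\{x_n>0\})$ which is orthogonal to all polynomials of degree less than $N$ and satisfies $\int\eta\,x_n^{sp}dx=1$. The vanishing moments give $|L\eta(x)|\le c(1+|x|)^{-n-2s-N}$. For small $\rho$, the function $\eta_\rho=\rho^{-n}\eta(\cdot/\rho)$ is supported in $\Omega$. By (E2),
\[
\int\eta_\rho\,Lv\,dx=\int\psi\,L\eta_\rho\,dx+\int\eta_\rho\,L(d^sP)\,dx=O(\rho^{\beta-s})+O(\rho^N)=o(\rho^{sp}).
\]
On the other hand, $Lv=-d^{sp}\partial_t(g^p)$, so the left-hand side equals $-\big(\partial_t(g^p)(0,t)+o(1)\big)\rho^{sp}$. Since $g(0,t)>0$, this contradicts $\partial_tg(0,t)\ne0$.

\end{document}
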